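# Sharp exceptional set estimates over finite fields of bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed ν we determine the sharp exponent in the exceptional set problem for projections in $\mathbb F_q^n$, $q=p^\nu$, in all dimensions and codimensions. The exponent depends on the divisors of ν, and was previously known only for ν = 1. We also improve the theorem of Bright and Gan uniformly over all finite fields.

## 1. Introduction

For $V\in G(k,\mathbb F_q^n)$ let $\pi_V(x)=x+V^\perp$. For $A\subset\mathbb F_q^n$ put
$$E_s(A)=\{V\in G(k,\mathbb F_q^n): |\pi_V(A)|\le q^s\}.$$
The problem is to bound $|E_s(A)|$ when $|A|\approx q^a$. The nontrivial range is
$$1\le k<n,\qquad 0\le s<k,\qquad 0<a-s\le n-k,$$
which we assume throughout. Define integers $l,j,e$ and reals $\sigma\in[0,1)$, $\kappa\in(0,1]$ by
$$s=l+\sigma,\qquad a-s=j-1+\kappa,\qquad e=k(n-k)-j(k-l).$$

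### Previous results

* Chen's estimates [Che] give the exponent $k(n-k)+s-\max\{a,k\}$.
* For $s<(a+2k-n)/2$, Bright and Gan [BG] proved
$$|E_s(A)|\lesssim (\log q)\,q^{\max\{k(n-k)+2(s-a),\ (k-1)(n-k)\}}.\tag{1}$$
Lund and Zhang [LZ] improved on both bounds in part of the range $s<a/2$.
* Over prime fields the sharp exponent is $e+\max\{0,\sigma-\kappa\}$, with a loss $p^\varepsilon$. This follows from Gan's reduction to the planar Furstenberg problem [G] and the Szemerédi–Trotter theorem of Lewko [L] and Miao–Xie [MX].

Over an extension field, Lewko's incidence bound contains the term $|P||\mathcal L|/p$. It therefore says nothing about planar projections of size at least $p$.

### New results

Put
$$\tau_\nu=\max\Big\{\sigma-\kappa,\ \max_{d\mid\nu}\frac{\lfloor d\sigma\rfloor-\lceil d\kappa\rceil+1}{d}\Big\}.$$
The term $d=1$ is zero, and $0\le\tau_\nu\le\sigma<1$.

**Theorem 1.** Fix $n,k,a,s,\nu$, and let $q=p^\nu$ with $p$ prime.

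1. For every $\varepsilon>0$ and every $A\subset \mathbb F_q^n$ with $|A|\ge q^a/2$, we have $|E_s(A)|\lesssim_\varepsilon q^{e+\tau_\nu+\varepsilon}$.
2. For every large $p$ there is such a set $A$ with $|E_s(A)|\gtrsim q^{e+\tau_\nu}$.

The factor $1/2$ only absorbs rounding. In the case that motivated [BG], namely $n=3$ and $k=a=2$, the sharp exponent over $\mathbb F_{p^2}$ for $3/2\le s<2$ is $\max\{3/2,\,2s-2\}$. The previous upper bound was $s$.

The constant in Theorem 1(1) is ineffective and depends on ν. We do not determine the sharp exponent when ν is unbounded, but we prove the following uniform bound.

**Theorem 2.** Let $\tau_*=0$ if $\kappa>\sigma$, and $\tau_*=\min\{\sigma,1-\kappa\}$ otherwise. For every prime power $q$ and every $A\subset\mathbb F_q^n$ with $|A|\ge q^a/2$,
$$|E_s(A)|\le C_{n,a,s}\,q^{e+\tau_*}.$$
If $s<(a+2k-n)/2$, then $e+\tau_*\le(k-1)(n-k)$. In particular, both the logarithm and the first term of the maximum in (1) can be deleted.

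There are two ingredients. The first is a reduction to planar projections that works in every finite field and loses only constants.

**Theorem 3.** There is $C=C(n)$ with the following property. Let $S\ge1$, $C\le N\le q^2$ and $1\le R\le q/C$. Suppose $A\subset\mathbb F_q^n$ has $|A|\ge q^{l+j-1}N$, and $|\pi_V(A)|\le q^lS$ for at least $CRq^e$ subspaces $V\in G(k,\mathbb F_q^n)$. Then some $A_2\subset\mathbb F_q^2$ with $|A_2|\ge N/C$ has a projection of size at most $CS$ in each of at least $R$ directions.

The second, and main, ingredient is a planar theorem. Its exponents are to base $p$.

**Theorem 4.** Fix ν and reals $\kappa,\rho>0$, $\sigma\ge0$. Suppose that for a sequence of primes $p\to\infty$ there are $A\subset\mathbb F_{p^\nu}^2$ and $\Theta\subset\mathbb F_{p^\nu}$ with
$$|A|\ge p^{\kappa+\sigma-o(1)},\qquad|\Theta|\ge p^{\rho-o(1)},\qquad\max_{\theta\in\Theta}|\{y-\theta x:(x,y)\in A\}|\le p^{\sigma+o(1)}.$$
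Then either $\sigma\ge\kappa+\rho$, or $\sigma\ge h(\lceil\kappa/h\rceil+\lceil\rho/h\rceil-1)$ for some $h\mid\nu$.

### Method and credit

We view $\mathbb F_{p^\nu}$ as $\mathbb F_p^\nu$. At a typical point of a set, the polynomials of degree at most $p^\alpha$ vanishing on the set cut out a tangent space. The integral of its dimension over α is the logarithmic size of the set. We prove a product inclusion between such tangent spaces (Proposition 8) and then apply the linear Kneser theorem [HLX].

Keeping the slope as a variable, forcing high-order vanishing, and differentiating below degree $p$ are ideas that also drive Lewko's proof [L]. Section 3 adapts ideas of Chardin–Philippon [CP] and Walsh [W] to Hrushovski's coarse dimension [H]. The last expression in Theorem 4 is the one that governs products of subspaces in [EKL]. Lemma 5 is a variant of Oberlin's bound for unions of flats [O]. The product construction in Section 6 follows [BG, G].

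## 2. Reduction to the plane

In Lemma 5 and the proof of Theorem 3, implied constants depend only on the dimensions, and $q$ is large. A *direction* is a one-dimensional subspace.

**Lemma 5.** Let $1\le c\le d$, and let $\mathcal B$ be a set of at most $q^d/(8c)$ directions in $\mathbb F_q^n$. The number of $c$-dimensional subspaces with at least half of their directions in $\mathcal B$ is $O(q^{c(d-c)}|\mathcal B|/q^{d-1})$.

*Proof.* Call $(x_1,\dots,x_c)$ *good* if it is a basis of such a subspace and every $\langle x_i\rangle$ lies in $\mathcal B$. Each such subspace has $\gtrsim q^{c^2}$ good bases.

Take a uniformly random linear map $\phi:\mathbb F_q^n\to\mathbb F_q^{d+1}$, and fix a good tuple. With probability at least $1/2$, the map $\phi$ is injective on its span, and $\phi(x_i)\notin\phi(\ell)$ for all $i$ and all $\ell\in\mathcal B\setminus\{\langle x_i\rangle\}$. Hence some $\phi$ sends at least half of the good tuples injectively to good tuples for $\phi(\mathcal B)$.

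Now choose $y_1,\dots,y_c\in\mathbb F_q^{d+1}$ independently and uniformly. The vectors $\sum\lambda_iy_i$, one for each $[\lambda]\in\mathbb P^{c-1}(\mathbb F_q)$, are uniform and pairwise independent. Each spans a direction of $\phi(\mathcal B)$ with probability at most $|\mathcal B|/q^d\le1/8$. By Chebyshev's inequality, the tuple is good with probability $O(|\mathcal B|q^{-d}q^{1-c})$. So there are $O(q^{cd}|\mathcal B|/q^{d-1})$ good tuples. ∎

**Proof of Theorem 3.** Let $\mathcal W$ be the family of kernels $V^\perp$, of dimension $c=n-k$. We may assume $|A|\le q^{l+j+1}$. Implied constants will not depend on $C$.

*Step 1: reduce to $c=j$.* Suppose $c>j$. Call a direction $\ell$ *bad* if the image of $A$ modulo $\ell$ has size at most $|A|/(8n+1)$. By Cauchy–Schwarz, a bad direction contains the differences of at least $8n|A|$ ordered pairs of distinct points of $A$. So there are at most $|A|/(8n)\le q^{l+c}/(8c)$ bad directions.

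By Lemma 5 with $d=l+c$, only $O(q^{cl+1})$ kernels have at least half of their directions bad. Since $e=cl+(c-j)(k-l)\ge cl+1$, we may discard them. By double counting, some direction that is not bad lies in $\gtrsim q^{-k}|\mathcal W|$ kernels. Pass to the quotient by this direction and keep those kernels.

This lowers $c$ by 1 and $e$ by $k$, changes $|A|$ by a bounded factor, and preserves the sizes of the projections. Iterating, we reach
$$n=k+j,\qquad |\mathcal W|\gtrsim CRq^{lj},\qquad |A|\gtrsim q^{l+j-1}N.$$

*Step 2: reduce to projections along lines.* Let $\mathcal B$ be the set of directions contained in members of $\mathcal W$. Either $|\mathcal B|>q^{l+j}/(8j)$, or Lemma 5 applies with $d=l+j$. Since $CR\le q$, both cases give $|\mathcal B|\gtrsim CRq^{l+j-1}$.

For each $\ell\in\mathcal B$ fix $W_\ell\in\mathcal W$ containing it. A random $(k+1)$-dimensional subspace $U$ satisfies $U\cap W_\ell=\ell$ with probability $\gtrsim q^{1-j}$. Fix $U$ for which this holds for a set $\mathcal D$ of $\gtrsim CRq^l$ directions. Replace $A$ by its largest intersection with a coset of $U$. Now $A\subset\mathbb F_q^{k+1}$, $|A|\gtrsim q^lN$, and $A$ is covered by at most $q^lS$ lines in each direction of $\mathcal D$.

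*Step 3: pass to dimension $l+2$.* Keeping these lower bounds, shrink the sets so that $|A|\le q^{l+2}/8$ and $|\mathcal D|\le q^{l+1}/8$. Apply a random linear map to $\mathbb F_q^{l+2}$. A given point of $A$ collides with another with probability at most $1/8$. A given direction of $\mathcal D$ is killed or collides with another with probability at most $1/8$. Some map therefore preserves at least half of each set, and covering numbers do not increase.

*Step 4: slice.* Take a random affine plane $\Pi\subset\mathbb F_q^{l+2}$. The number of points of $A$ in $\Pi$ has mean $\gtrsim N$. The number of directions of $\mathcal D$ parallel to $\Pi$ has mean $\mu\gtrsim CR$. Both are sums of pairwise nonpositively correlated indicators. So for large $C$, both exceed half their means with probability at least $3/4$.

Given that $\ell\in\mathcal D$ is parallel to $\Pi$, the expected number of its covering lines inside $\Pi$ is at most $S$. Apply Markov's inequality twice. With probability at least $9/10$, at most $\mu/4$ directions have more than $40S$ covering lines in $\Pi$. Take $A_2=A\cap\Pi$ for a plane with all these properties. ∎

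**Proof of Theorem 2.** We may assume $q$ is large. If the bound fails, apply Theorem 3 with $N=q^{\sigma+\kappa}/2$, $S=q^\sigma$ and $R=C'q^{\tau_*}$, where $C'$ is large. We obtain a planar set $A_2$ of size $N'\ge N/C$ with at least $R$ projections of size at most $S'=CS\le\min\{N',q\}/2$.

Two such projections force $N'\le S'^2$, which is impossible if $\kappa>\sigma$. In general, summing over all affine lines gives
$$\sum_\ell|A_2\cap\ell|^2=N'^2+qN'.$$
Each of the $q+1$ directions contributes at least $\max\{N',N'^2/q\}$, and each exceptional one at least $N'^2/S'$. Hence $R\le2\min\{S',qS'/N'\}$. This is a contradiction when $\kappa\le\sigma$.

For the last assertion put $i=k-l$. The condition $s<(a+2k-n)/2$ reads $i+j-1+\kappa-\sigma>n-k$. It gives $i+j-1\ge n-k$, and $i+j-1\ge n-k+1$ if $\kappa\le\sigma$. Since $ij\ge i+j-1$, we get $ij-\tau_*\ge n-k$. ∎

## 3. Tangent spaces at each degree scale

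For a subset $B$ of affine space, let $h_B(D)$ be the dimension of the space of functions on $B$ given by polynomials of degree at most $D$. We use Chardin's bound [Cha]: a reduced variety $V$ of pure dimension $u$ over an algebraically closed field satisfies
$$h_V(D)\le\deg V\binom{D+u}{u}.\tag{2}$$
In $N$ variables we also have
$$h_B(MD)\le M^Nh_B(D)\qquad(M\in\mathbb N).\tag{3}$$
Indeed, the standard monomials for a graded order are closed under division. Dividing exponents by $M$ and rounding down is an at most $M^N$-to-one map on them.

**Lemma 6.** Let $\Omega$ be algebraically closed, let $c=N-u$, and let $f_1,\dots,f_c$ be polynomials on $\Omega^N$ of degree at most $D_0$, where $D_0\ge1$. Let $V$ be a nonempty union of $u$-dimensional components of their zero set, and let $D\ge8ND_0$.

Let $V_1$ be the union of those components of $V$ on which the differentials of the polynomials of degree at most $D$ vanishing on $V$ have generic rank less than $c$. Then
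$$h_V(D)\asymp_N D^u\deg V,\qquad \deg V_1=O_N(D_0/D)\deg V.$$

*Proof.* We may take $D_0,D$ to be integers. Choose general linear coordinates $(w,v)\in\Omega^u\times\Omega^c$. Over $\overline{\Omega(w)}$, the generic fibre $\Sigma$ of $V\to\Omega^u$ consists of $\deg V$ distinct points. Each is an isolated zero of the $f_i$, viewed as polynomials in $v$.

Write $f_i(v)-f_i(v')=\sum_r g_{ir}(v,v')(v_r-v_r')$ with $\deg g_{ir}<D_0$, and put $g=\det(g_{ir})$. For $z\in\Sigma$, consider the local complete intersection ring of the $f_i(v')$ at $z$. In this ring $g(z,v')$ generates the socle [BH, §2.3], so it is nonzero. For $z'\in\Sigma\setminus\{z\}$, Cramer's rule gives $g(z',v')=0$ in the same ring.

Applying a linear functional on the ring, we obtain a polynomial in $v$ of degree at most $cD_0$ that is nonzero at $z$ and zero on $\Sigma\setminus\{z\}$. Using the squares of these polynomials, we can interpolate values and first derivatives on $\Sigma$ in degree $D_1=2cD_0+1$.

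Let $J$ be the ideal generated by the polynomials of degree at most $D$ vanishing on $V$. The algebra
$$\prod_{z\in\Sigma}\overline{\Omega(w)}[v]/(\mathfrak m_z^2+J)$$
has dimension at least $\deg V+\deg V_1$. It has a basis of monomials in $v$ of degree at most $D_1$. Multiply these by the monomials in $w$ of degree at most $D-D_1$. No nontrivial $\Omega$-linear combination of the products vanishes on $V$, since it would then vanish in this algebra. Hence
$$h_V(D)\ge(\deg V+\deg V_1)\binom{D-D_1+u}{u}.$$
Comparison with (2) proves both claims. ∎

### The ultrapower

Take a sequence as in Theorem 4. Form a nonprincipal ultrapower of the set-theoretic structure $(V_{\omega+\omega},\in)$, equipped with a well-ordering. The sequence gives single objects
$$p,\quad F=\mathbb F_p,\quad K=\mathbb F_{p^\nu},\quad\Omega=\overline{\mathbb F}_p,\quad A,\quad\Theta.$$
Fix a basis identifying $K$ with $F^\nu$, and extend multiplication bilinearly to $\Omega^\nu$.

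Polynomials, varieties and subsets of $\Omega^N$ are now internal. Degrees may be nonstandard, and algebraic geometry applies by transfer. Numbers of variables, exponents such as $\alpha,\beta,\varepsilon$, and implied constants are standard. Write $\lg X$ for the standard part of $\log_pX$.

For a finite tuple $C$, *$C$-definable* means definable from $C$ and the data above. There are only countably many $C$-definable objects. Because of the well-ordering, a first-order condition over $C$ that has a witness has a $C$-definable witness. In particular, general linear combinations can be chosen definably. An object definable over $(C,z)$ is the value at $z$ of a $C$-definable function.

For $z\in F^N$, the coarse dimension is
$$\delta(z/C)=\inf\{\lg|B|: z\in B\subset F^N,\ B\text{ is }C\text{-definable}\}.$$
We use two standard facts [H, §2]:

* $\delta(z,z'/C)=\delta(z/z',C)+\delta(z'/C)$.
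* Every nonempty $C$-definable $B\subset F^N$ contains a point $z$ with $\delta(z/C)=\lg|B|$.

For $z\in\Omega^N$ and $\alpha>0$, make the following definitions.

* $I_\alpha(z/C)$ is the collection of $C$-definable polynomials of degree at most $p^\alpha$ that vanish at $z$.
* $T_\alpha(z/C)\subset\Omega^N$ is the common kernel of their differentials at $z$.
* $\varphi(\alpha)=\inf\{\lg h_B(p^\alpha): B\ni z\text{ is }C\text{-definable}\}$.

The spaces $T_\alpha$ decrease with α. Call α *regular* if they are constant near α. All but finitely many α are regular.

**Lemma 7.**

1. We have $\varphi(\alpha)=\int_0^\alpha\dim T_{\xi}\,d\xi$. If $z\in F^N$, then each $T_\alpha$ is defined over $F$, and $\delta(z/C)=\int_0^1\dim T_\alpha\,d\alpha$.
2. Let α be regular and let $u=\dim T_\alpha$. For $\alpha'<\alpha$ close to α, choose $f_1,\dots,f_{N-u}\in I_{\alpha'}$ with independent differentials at $z$. Let $Y$ be the component of their zero set through $z$. Then every polynomial of degree at most $p^\alpha$ that vanishes on a $C$-definable set containing $z$ vanishes on $Y$. Moreover, $T_\xi(z/C,Y)=T_zY$ for all ξ near α.

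*Proof.* Here "definable" means $C$-definable. Let $u(\alpha)$ be the least local dimension at $z$ of the zero set of finitely many members of $I_\alpha$. This is a nonincreasing integer-valued function. Suppose it equals $u$ on an interval $(\alpha_0,\alpha_1)$, and fix rationals $\alpha'<\alpha$ in that interval.

Take any $f_1,\dots,f_{N-u}\in I_{\alpha'}$ whose zero set $Z(f)$ has dimension $u$ at $z$. Such polynomials exist, by taking general linear combinations. All components of $Z(f)$ through $z$ have dimension $u$. Call $V$ *admissible* if it is a definable union of $u$-dimensional components of $Z(f)$ and contains $z$. Let $g$ be the infimum of $\lg\deg V$ over admissible $V$.

*The Hilbert function.* Given a definable $B\ni z$, consider the polynomials of degree at most $p^\alpha$ vanishing on $B$. Let $V_B$ be the union of the $u$-dimensional components of $Z(f)$ on which they all vanish. A general definable combination of them is nonzero on every other $u$-dimensional component. If $z\notin V_B$, adjoining this combination to the $f_i$ would contradict $u(\alpha)=u$.

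So $V_B$ is admissible, and $h_B(p^\alpha)\ge h_{V_B}(p^\alpha)$. Lemma 6 now gives
$$\varphi(\alpha)=g+u\alpha.$$
By monotonicity this holds throughout $(\alpha',\alpha_1)$. Letting α approach $\alpha_1$ and using (2), we deduce:

(∗) The point $z$ lies on no definable variety $Z$ of pure dimension $u-1$ with $\lg\deg Z<g+\alpha_1$.

*The tangent space.* Choose an admissible $V$ with
$$\lg\deg V<g+\min\{\alpha-\alpha',\alpha_1-\alpha\}.$$
Apply Lemma 6 with $D=p^\alpha$. It gives $\lg\deg V_1<g$, so $z\notin V_1$.

Choose $N-u$ general definable polynomials of degree at most $p^\alpha$ vanishing on $V$. A general definable combination of their maximal Jacobian minors is nonzero on every component of $V$ outside $V_1$. It has degree $O(p^\alpha)$, so by (∗) it is nonzero at $z$. Thus $\dim T_\alpha\le u$. The Jacobian criterion gives the reverse inequality.

*Part (1).* By (3), $\varphi$ is continuous, and $\varphi(0+)=0$. This proves the integral formula. If $z\in F^N$, then $I_\alpha$ is stable under applying Frobenius to coefficients, so $T_\alpha$ is defined over $F$. For $\alpha>1$, polynomials of degree at most $p^\alpha$ give all functions on $F^N$. So $\varphi(\alpha)=\delta(z/C)$ for $\alpha>1$.

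*Part (2).* Here $Y$ is the only component through $z$, so $Y\subset V_B$. This is the first assertion.

For the second, suppose a $(C,Y)$-definable polynomial $P_Y$ of degree at most $p^\alpha$ vanishes at $z$ but not on $Y$. Extend it to a definable family $P_{Y'}$ indexed by the components $Y'$ of the variety $V$ chosen above. Keep only those $Y'$ for which $P_{Y'}$ has degree at most $p^\alpha$ and is nonzero on $Y'$. The union of the sets $Y'\cap Z(P_{Y'})$ then contradicts (∗). This argument applies at every rational point of $(\alpha',\alpha_1)$, which proves the assertion. ∎

### Weighted degrees

Given a rational $\lambda>0$ and $\alpha>0$, choose a standard integer $J>\lambda/\alpha$. Put $m_0=\lceil p^{\lambda/J}\rceil$ and $m=m_0^J$, so that $\lg m=\lambda$. Split the variables into two groups $X,X'$ and define
$$\operatorname{wdeg}P=\max\{\deg_XP,\ m^{-1}\deg_{X'}P\}.$$

Consider the closed embedding that adjoins coordinates $v^{m_0},v^{m_0^2},\dots,v^{m_0^J}$ for each variable $v$ in $X'$. Its image has equations of degree $m_0$. Let $D\ge m_0$. Polynomials of degree at most $D$ pull back to polynomials of weighted degree at most $D$. Conversely, by expanding exponents in base $m_0$, every polynomial of weighted degree at most $D$ is the pullback of one of degree $O(D)$.

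Define $I_\alpha,T_\alpha,\varphi$ using weighted degree, and apply Lemma 7 to the image of $z$. On the range $\alpha>\lambda/J$ we obtain:

* **(W1)** The function $\varphi$ is continuous, and $\varphi'(\alpha)=\dim T_\alpha$ at regular α.
* **(W2)** Let α be regular. If a polynomial of weighted degree $O(p^\alpha)$ vanishes on a $C$-definable set containing $z$, then its differential at $z$ annihilates $T_\alpha$.

## 4. The product inclusion

Choose $(\mathbf a,\theta)\in A\times\Theta$ with $\delta(\mathbf a,\theta)=\lg|A|+\lg|\Theta|$. Write $\mathbf a=(x,y)$ and $b=y-\theta x$. Additivity gives
$$\delta(\mathbf a/\theta)=\delta(\mathbf a)=\lg|A|,\qquad\delta(\theta)\ge\rho,\qquad\delta(b/\theta)\le\sigma,\qquad\delta(x/\theta,b)\ge\kappa.\tag{4}$$
For $\alpha,\beta,\gamma\in(0,1)$, define $F$-subspaces of $K$ by
$$W_\alpha=T_\alpha(x/\theta,b)\cap K,\qquad U_\gamma=T_\gamma(b/\theta)\cap K,$$
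$$Q_\beta=\{v\in K: vW_\alpha\subset U_\gamma\text{ for all }\alpha,\gamma\in(0,1)\text{ with }\gamma<\alpha+\beta\}.$$

**Proposition 8.** If $\beta\in(0,1)$ is regular for θ, then $\dim_FQ_\beta\ge\dim T_\beta(\theta)$.

*Proof.* Let $t=\dim T_\beta(\theta)$. We may assume $t\ge1$. Lemma 7(2) gives an irreducible $t$-dimensional variety $Y\subset\Omega^\nu$ through θ. It is a component of the zero set of definable polynomials $f_1,\dots,f_{\nu-t}$ of degree at most $p^\beta$, whose differentials are independent at θ.

**Add $Y$ to the base parameters** for the rest of the proof. Since $Y$ is θ-definable, this does not change $W_\alpha$ or $U_\gamma$. It preserves $\delta(\mathbf a/\theta)=\delta(\mathbf a)$, so by additivity
$$\delta(\theta/\mathbf a)=\delta(\theta).\tag{5}$$
By Lemma 7(2), β remains regular, with $T_\beta(\theta)=T_\theta Y$.

By saturation, choose $\eta\in Y$ lying on no $\mathbf a$-definable proper closed subset of $Y$.

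### Step 1. A multiplicity estimate

Let $\beta<\beta_1\le\dots\le\beta_t$ be the points after β at which $\dim T_\xi(\theta)$ drops, listed with multiplicity. Fix a rational $\beta^*\in(\beta,\beta_1)$. Orders of vanishing are taken on $Y$, at smooth points.

**Claim.** For every small rational $\varepsilon>0$ there is a definable set $\Theta_0\ni\theta$ of smooth $F$-points of $Y$, with $\lg|\Theta_0|\le\delta(\theta)+\varepsilon$, such that
$$\sum_{\zeta\in\Theta_0}\operatorname{ord}_\zeta\Delta\le p^{-\beta^*-2\varepsilon}|\Theta_0|\deg\Delta\tag{6}$$
for every polynomial $\Delta$ not vanishing identically on $Y$.

By Lemmas 6 and 7, $\varphi(\beta)=\lg\deg Y+t\beta$, and hence
$$\delta(\theta)=\lg\deg Y+\sum_i\beta_i.$$
Choose $g_i\in I_{\beta_i+\varepsilon}(\theta)$ whose differentials are independent on $T_\theta Y$. Take a definable set containing θ of nearly minimal size. Let $\Theta_0$ consist of its points that are smooth on $Y$ and at which the $g_i$ vanish with independent differentials on $Y$.

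Start with the effective cycle $\operatorname{div}(\Delta|_Y)$, and at each stage discard the components that miss $\Theta_0$. A remaining component of codimension $i<t$ in $Y$ is not contained in the zero set of all of $g_1,\dots,g_{i+1}$. Intersect it with one of these that does not vanish on it. This multiplies its degree by at most $p^{\beta_{i+1}+\varepsilon}$, and does not decrease its multiplicity at any point of $\Theta_0$ [F, §12.4].

After $t-1$ rounds we have a zero-cycle. Therefore
$$\sum_{\zeta\in\Theta_0}\operatorname{ord}_\zeta\Delta\le\deg\Delta\,\deg Y\prod_{i\ge2}p^{\beta_i+\varepsilon}.$$
Since $\lg|\Theta_0|\ge\delta(\theta)$, this proves (6) for small ε.

If $\Delta$ is also $\mathbf a$-definable, then
$$\operatorname{ord}_\theta\Delta\le p^{-\beta^*}\deg\Delta.\tag{7}$$
Indeed, the points of $\Theta_0$ violating this bound form an $\mathbf a$-definable set of size at most $p^{-2\varepsilon}|\Theta_0|$. By (5), that set does not contain θ.

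### Step 2. Comparing the slopes θ and η

Fix $\alpha,\gamma\in(0,1)$ with $\gamma<\alpha+\beta$. Choose a rational $\lambda\in(0,\beta)$ with
$$\max\{\beta,\gamma\}<\alpha+\lambda<1.\tag{8}$$
Use three ν-tuples of variables $X,B,Z$, and the weighted degree above with $X'=(B,Z)$. Consider the points
$$z_1=(x,b)\ \text{ over }\theta,\qquad z_2=(x,y-\eta x,\eta)\ \text{ over the base}.$$
Decreasing α slightly only enlarges $W_\alpha$. So we may assume α is rational and regular for both points. Let $\varphi_1,\varphi_2$ be their weighted functions, and let $T^1,T^2$ be their weighted tangent spaces at α. We claim that
$$\dim T^2=\dim T^1+t.\tag{9}$$

Put $D=p^\alpha$. For a definable $A'\subset A$, form the matrix with entries $P(x',y'-\zeta x')$. Its rows are indexed by $(x',y')\in A'$, and its columns by the monomials $P(X,B)$ of weighted degree at most $D$. Let $r(A')$ be its generic rank for $\zeta\in Y$. Put $\psi=\inf\lg r(A')$, the infimum being over definable $A'\ni\mathbf a$.

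*We show $\psi=\varphi_1(\alpha)$.* Specializing to $\zeta=\theta$ cannot increase rank, so $\varphi_1(\alpha)\le\psi$.

For the converse, let $H$ be a rational power of $p$ with $\lg H>\varphi_1(\alpha)$. By (W1), some θ-definable set $S_\theta\ni z_1$ has weighted Hilbert function at most $H$ in degree $2D$. Extend it to a definable family $S_\zeta$ satisfying the same bound, using the empty set where necessary. Let $A'$ be the set of $(x',y')\in A$ such that
$$(x',y'-\zeta x')\in S_\zeta\tag{10}$$
for at least $p^{-2\varepsilon}|\Theta_0|$ values $\zeta\in\Theta_0$. By (5), $\mathbf a\in A'$.

Let $r=r(A')$, and choose an $r\times r$ minor $\Delta(\zeta)$ that is nonzero on $Y$. Its degree is at most $rmD$. For $\zeta_0\in\Theta_0$, let $r_{\zeta_0}$ be the number of its rows that satisfy (10) at $\zeta_0$.

Expand the entries in powers of $\zeta-\zeta_0$. The coefficients of order at most $D$ are polynomials in $(x',y'-\zeta_0x')$ of weighted degree at most $2D$. So there are at least $r_{\zeta_0}-H$ independent constant combinations of rows in which all these coefficients vanish. Hence
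$$\operatorname{ord}_{\zeta_0}\Delta\ge D(r_{\zeta_0}-H).$$
Summing over $\Theta_0$ and applying (6) gives
$$p^{-2\varepsilon}r-H\le p^{-\beta^*-2\varepsilon}mr.$$
Since $\lambda<\beta^*$, we get $r\le2p^{2\varepsilon}H$. Letting $\varepsilon\to0$ and $\lg H\to\varphi_1(\alpha)$ proves $\psi=\varphi_1(\alpha)$.

*We compute $\varphi_2$.* Put
$$\Pi(A')=\{(x',y'-\zeta x',\zeta):(x',y')\in A',\ \zeta\in Y\}.$$
By the choice of η, every definable Zariski closed set containing $z_2$ contains $\Pi(\{\mathbf a\})$. It therefore contains $\Pi(A')$ for some definable $A'\ni\mathbf a$.

The weighted Hilbert function $h$ of $\Pi(A')$ satisfies
$$h(D)\le r(A')\,h_Y(mD)\le h(2D).$$
For the first inequality, a function of weighted degree at most $D$ is determined by its restrictions to the $r(A')$ copies of $Y$ indexed by a row basis. Each restriction has degree at most $mD$. For the second, multiply a column basis by a basis of the polynomial functions of degree at most $mD$ on $Y$.

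Lemma 6 applies to $Y$ in degree $mD$, by (8). We conclude that
$$\varphi_2(\alpha)=\varphi_1(\alpha)+\lg\deg Y+t(\alpha+\lambda).$$
The same proof works at all nearby rationals. Differentiating and using (W1) gives (9).

### Step 3. The equations of the tangent space are $p$-th powers

For a polynomial $P(X,B,Z)$, let $G_P(\zeta)$ be the differential at $\mathbf a$ of
$$(x',y')\mapsto P(x',y'-\zeta x',\zeta).$$
It is a row vector of length $2\nu$.

The projection of $T^2$ to the $Z$-coordinates is exactly $T_\eta Y$. It is contained in $T_\eta Y$ because the $f_i(Z)$ have weighted degree at most $D$. It contains $T_\eta Y$ because every definable polynomial vanishing at $z_2$ vanishes on $\Pi(\{\mathbf a\})$. By (9), the kernel of this projection has dimension $\dim T^1$.

Put $c=2\nu-\dim T^1$. It follows that there are $P_1,\dots,P_c\in I_\alpha(z_2)$ such that the matrix $G$ with rows $G_{P_i}$ has rank $c$ at η. Now let $P$ be any definable polynomial of weighted degree $O(D)$ vanishing at $z_2$. By regularity, $G_P(\eta)$ lies in the row space of $G(\eta)$. By the choice of η, $G_P$ then lies in the row space of $G$ over $\Omega(Y)$.

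Cramer's rule, applied to the $df_i$, gives definable polynomial vector fields $\partial_1,\dots,\partial_t$ on $\Omega^\nu$ of degree $O(p^\beta)$. They are tangent to $Y$ and span $T_\theta Y$ at θ. Let them act on polynomials in $(X,B,Z)$ while holding $X$ and $B+ZX$ fixed. Then:

* $G_{\partial_iP}=\partial_iG_P$.
* Each $\partial_i$ preserves vanishing on $\Pi(\{\mathbf a\})$.
* Each $\partial_i$ raises $\deg_X$ by at most 1 and $\deg_{(B,Z)}$ by $O(p^\beta)$. So it raises weighted degree by $O(p^\beta/m)$.

Consequently $\partial_iG=M_iG$ for some matrices $M_i$ over $\Omega(Y)$. Choose an invertible $c\times c$ block $G_0$ of $G$, and put $E=G_0^{-1}G$. Then $\partial_iE=0$ for every $i$. The $\partial_i$ span the derivations of $\Omega(Y)$ over $\Omega$. Hence **every entry of $E$ is a $p$-th power in $\Omega(Y)$.**

We next specialize $E$ at θ. By (7),
$$\operatorname{ord}_\theta\det G_0\le\mu:=cmDp^{-\beta^*}<p.$$
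Let $\partial^I$ range over words of length at most μ in the $\partial_i$. The rows of the matrices $(\partial^IG_0)(\theta)$ together span $\Omega^c$. Otherwise they all kill some constant vector $v\ne0$. As $\mu<p$, the vector $G_0v$ would vanish to order greater than μ, and so would $\det G_0$.

Select $c$ rows from the matrices $\partial^IG=(\partial^IG_0)E$ accordingly. This gives
$$E=(G_0')^{-1}G',\qquad\det G_0'(\theta)\ne0.\tag{11}$$
The polynomials $\partial^IP_i$ have weighted degree at most $D+O(\mu p^\beta/m)\le2D$. So the entries of $G'$ and $G_0'$ have degree at most $2mD$.

The polynomials $(\partial^IP_i)(X,B,\theta)$ form a θ-definable family, and all of them vanish at $z_1$. Apply (W2) to their common zero set: their differentials annihilate $T^1$. By (11) and a dimension count,
$$\ker E(\theta)=\{(w,\ w'+\theta w):(w,w')\in T^1\}.\tag{12}$$

### Step 4. Equations satisfied by Frobenius

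Let $r_0$ be the rank of $w\mapsto E(\theta)(w,\theta w)$. Let $\Psi(E,\xi)$ range over the minors of size $r_0+1$ of the map $w\mapsto E(w,\xi w)$. These are polynomials over $F$, of bounded degree in $\xi\in\Omega^\nu$ and in the entries of $E$. There may be none.

Write $\zeta^{(p)}$ for the coordinatewise $p$-th power. We claim that
$$\Psi(E(\zeta),\zeta^{(p)})=0\quad\text{identically on }Y.\tag{13}$$
The left side is a $p$-th power in $\Omega(Y)$. It is regular at θ, and vanishes there because $\theta^{(p)}=\theta$. If it is nonzero, its order at θ is therefore at least $p$. Multiplying by $(\det G_0)^{r_0+1}$ gives an $\mathbf a$-definable polynomial of degree $O(p)$. This contradicts (7), and proves (13).

Suppose $v\in\Omega^\nu$ is killed by all the differentials $d_\xi\Psi(E(\theta),\theta)$. We show that
$$vW_\alpha\subset U_\gamma\otimes_F\Omega.\tag{14}$$
At a matrix of rank $r_0$, the minors of size $r_0+1$ vanish to first order along a perturbation exactly when the perturbation sends the kernel into the image. Here the perturbation is $w\mapsto E(\theta)(0,vw)$. By (12), the condition on $v$ says
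$$(w,0)\in T^1\ \Longrightarrow\ (w'',vw)\in T^1\text{ for some }w''.$$

If $w\in W_\alpha$, then $(w,0)\in T^1$, because $P\in I_\alpha(z_1/\theta)$ implies $P(X,b)\in I_\alpha(x/\theta,b)$. Also, the second projection of $T^1$ lies in $U_\gamma\otimes\Omega$, because by (8) every member of $I_\gamma(b/\theta)$ has weighted degree at most $D$ as a polynomial in $B$. This proves (14).

### Step 5. A degree count

The pairs $(W_\alpha,U_\gamma)$ in the definition of $Q_\beta$ take only finitely many values. Carry out Steps 2–4 for one representative of each. Let $M$ be the largest of the resulting numbers $mD$. By (8), $\lg M<1$.

Let $\mathcal V\subset\Omega^\nu$ be the common kernel of all the resulting differentials $d_\xi\Psi(E(\theta),\theta)$. By (14), $\mathcal V\subset Q_\beta\otimes\Omega$. Suppose, for a contradiction, that $t'=\dim\mathcal V<t$.

Choose $t'$ coordinates and $\nu-t'$ of the polynomials $\Psi$ so that the system of ν equations in ξ
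$$\xi_i=\theta_i,\qquad\Psi(E(\zeta),\xi)=0\tag{15}$$
has invertible ξ-Jacobian at $\zeta=\xi=\theta$. Since $t'<t$, there is an irreducible curve in $Y$ through θ on which the chosen coordinates are constant. Let $\Gamma$ be its smooth projective model, and let $L$ be the pullback to $\Gamma$ of the hyperplane class.

Clear denominators in (15) using (11), and homogenize. The equations become sections on $\Gamma\times\mathbb P^\nu$ of classes $a_iL+b_i\mathcal H$. Here $\mathcal H$ is the hyperplane class of $\mathbb P^\nu$, and $0\le a_i=O(M)$, $0\le b_i=O(1)$.

By (13), and because $\theta_i\in F$, the graph of $\zeta\mapsto\zeta^{(p)}$ lies in their common zero set. By the Jacobian condition it is an irreducible component of that set. Its degree with respect to $\mathcal H$ is $p\deg L$. All the classes are globally generated, so Bézout's inequality [F, Ch. 12] gives
$$p\deg L\le\mathcal H\cdot\prod_{i=1}^\nu(a_iL+b_i\mathcal H)=O(M)\deg L.$$
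This contradicts $\lg M<1$. Hence $\dim_FQ_\beta\ge\dim\mathcal V\ge t$. ∎

## 5. The upper bounds

We use the linear Kneser theorem of Hou, Leung and Xiang [HLX]. Let $P,P'$ be nonzero subspaces of a finite separable field extension of $F$, and let $PP'$ be the span of their products. Let $H$ be the subfield stabilizing $PP'$. Then $\dim PP'\ge\dim P+\dim P'-\dim H$. Applied to $HP$ and $HP'$, this gives
$$\dim PP'\ge\dim HP+\dim HP'-\dim H.\tag{16}$$

**Proof of Theorem 4.** The families $W_\alpha,Q_\beta,U_\gamma$ are decreasing, and $Q_\beta W_\alpha\subset U_\gamma$ whenever $\gamma<\alpha+\beta$. By (4), Lemma 7 and Proposition 8,
$$\int_0^1\dim W_\alpha\,d\alpha\ge\kappa,\qquad\int_0^1\dim Q_\beta\,d\beta\ge\rho,\qquad\int_0^1\dim U_\gamma\,d\gamma\le\sigma.$$

Let $M>\nu$ be a large standard prime, and let ω have degree $M$ over $F$. It also has degree $M$ over $K$. In $K(\omega)$ put
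$$\widehat W=\bigoplus_{i=1}^{M-1}W_{i/M}\,\omega^i,\qquad\widehat Q=\bigoplus_{i=1}^{M-1}Q_{i/M}\,\omega^i,$$
$$\widehat U=K\oplus K\omega\oplus\bigoplus_{i=2}^{M-1}U_{(i-1)/M}\,\omega^i.$$
Then $\widehat Q\widehat W\subset\widehat U$. This is immediate for products of summands whose indices add to less than $M$. The other products lie in $U_{(M-1)/M}\cdot F(\omega)$, which is contained in $\widehat U$. Moreover,
$$\dim\widehat W\ge M\kappa-\nu,\qquad\dim\widehat Q\ge M\rho-\nu,\qquad\dim\widehat U\le M\sigma+2\nu.$$

The stabilizer $H$ of $\widehat Q\widehat W$ has degree $h$ or $hM$ over $F$, for some $h\mid\nu$. In the first case, (16) gives $\sigma\ge\kappa+\rho-5\nu/M$.

In the second case, $\dim H\widehat W$ and $\dim H\widehat Q$ are multiples of $hM$. For large $M$ they are therefore at least $hM\lceil\kappa/h\rceil$ and $hM\lceil\rho/h\rceil$ respectively. Then (16) gives
$$\sigma\ge h(\lceil\kappa/h\rceil+\lceil\rho/h\rceil-1)-2\nu/M.$$
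Let $M\to\infty$. ∎

**Proof of Theorem 1(1).** We return to the notation of Theorem 1, and may assume $\tau_\nu+\varepsilon<1$. Suppose the bound fails. Then for infinitely many $p$, Theorem 3 applies with
$$N=q^{\sigma+\kappa}/2,\qquad S=q^\sigma,\qquad R=q^{\tau_\nu+\varepsilon}.$$
Discard the vertical direction, and apply Theorem 4 with $(\nu\kappa,\nu(\tau_\nu+\varepsilon),\nu\sigma)$ in place of $(\kappa,\rho,\sigma)$. Either $\tau_\nu+\varepsilon\le\sigma-\kappa$, or for some divisor $d=\nu/h$,
$$\lceil d(\tau_\nu+\varepsilon)\rceil\le\lfloor d\sigma\rfloor-\lceil d\kappa\rceil+1.$$
Both contradict the definition of $\tau_\nu$. ∎

## 6. Sharpness

We prove Theorem 1(2). Write $\tau=\tau_\nu$. We first construct $A_2\subset\mathbb F_q^2$ with $|A_2|\ge q^{\sigma+\kappa}/2$, together with $\gtrsim q^\tau$ slopes θ for which $y-\theta x$ takes at most $q^\sigma$ values on $A_2$. Let ω generate $\mathbb F_q$ over $\mathbb F_p$.

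*Case 1: $\tau=0$.* Take $A_2=\mathbb F_q\times Z$ with $|Z|=\lfloor q^\sigma\rfloor$, and the slope 0.

*Case 2: $\tau=(u-w+1)/d>0$, where $d\mid\nu$, $u=\lfloor d\sigma\rfloor$ and $w=\lceil d\kappa\rceil$.* Let $P_i$ be the span of $1,\omega,\dots,\omega^{i-1}$ over the subfield of size $q^{1/d}$. Let $Z$ be a union of $\lfloor q^\sigma/|P_u|\rfloor$ cosets of $P_u$. Take $A_2=P_w\times Z$ and the slopes in $P_{u-w+1}$. Then $y-\theta x\in Z$ on $A_2$.

*Case 3: $\tau=\sigma-\kappa$ exceeds all the other terms.* Write $\nu\kappa=w+\kappa'$ and $\nu\tau=t+\rho'$, with integers $w,t\ge0$ and $\kappa',\rho'\in(0,1]$. Then $\kappa'+\rho'<1$, since otherwise the term $d=\nu$ would be at least $(t+1)/\nu\ge\tau$. Also $w+t<\nu$.

Define $P_i$ over $\mathbb F_p$, and write $[X]$ for the set of integers in $[0,X]$. Take
$$A_2=\big(P_w+[p^{\kappa'}]\,\omega^w\big)\times\big(P_{w+t}+[p^{\kappa'+\rho'}/2]\,\omega^{w+t}\big),$$
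with slopes in $P_t+[p^{\rho'}/4]\,\omega^t$. For large $p$, each projection has at most $p^{w+t}(\tfrac34p^{\kappa'+\rho'}+1)\le q^\sigma$ elements.

*Passing to $\mathbb F_q^n$.* Put
$$A=A_2\times\mathbb F_q^{l+j-1}\subset H:=\mathbb F_q^{l+j+1}\subset\mathbb F_q^n.$$
Then $|A|\ge q^a/2$. For each chosen slope θ, the set $A$ is covered by at most $q^\sigma$ cosets of $H_\theta=\langle(1,\theta)\rangle\times\mathbb F_q^{l+j-1}$.

There are $\gtrsim q^{jl}$ subspaces $W_0\subset H_\theta$ of dimension $j$ that are not contained in $\{0\}\times\mathbb F_q^{l+j-1}$. Each of them determines θ. Since $l+1\le k$, each $W_0$ equals $W\cap H$ for $\gtrsim q^{k(n-k-j)}$ subspaces $W$ of dimension $n-k$.

For every such $W$, the set $A$ is covered by at most $q^{\sigma+l}=q^s$ cosets of $W$. Hence
$$|E_s(A)|\gtrsim q^{\tau+jl+k(n-k-j)}=q^{e+\tau}.\qquad∎$$
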